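\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{\it Example}
\newtheorem{rem}[thm]{\it Remark}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{The almost symmetric multiples of a numerical semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given a numerical semigroup $S\neq\N$ and an integer $d\geq 2$, we describe all the almost symmetric numerical semigroups $T$ such that $S=T/d$, and we determine which Frobenius numbers and which types they can have. For a fixed Frobenius number, the types form a progression of difference two. We compute its first term in all cases, and its last term outside an explicit finite set of Frobenius numbers. On that set, computing the last term is NP-hard, already for $d=3$.
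\end{abstract}

\section*{Introduction}

This paper deals with the almost symmetric numerical semigroups $T$ that have a prescribed quotient $S=T/d=\{x\in\N:\ dx\in T\}$. We call them the almost symmetric {\it $d$-multiples} of $S$. Throughout, $S\neq \N$, and $f$, $m$, $t$, $M$ and $K$ denote the Frobenius number, the multiplicity, the type, the maximal ideal and the standard canonical ideal of $S$.

Quotients were introduced in \cite{RGSGU}, and almost symmetric semigroups in \cite{BF}. Rosales and Garc\'ia-S\'anchez showed in \cite{RGS} that $S$ has infinitely many symmetric doubles, while Rosales showed in \cite{R} that it has a pseudo-symmetric double only when it is irreducible. In \cite{DS}, D'Anna and Strazzanti defined the numerical duplication $S\!\Join^b\!\!E$ of $S$ with respect to an ideal $E\subseteq S$. Their main theorem says that it is almost symmetric if and only if $K-(M-M)\subseteq\widetilde E\subseteq K$ and $K-\widetilde E$ is a numerical semigroup, where $\widetilde E$ is the shift of $E$ with Frobenius number $f$. In this way they obtained doubles of types $1,3,\dots,2t+1$. Strazzanti extended the characterization to all doubles in \cite{St1}. He proved that no other odd type occurs, and that some even type occurs exactly when $S$ is almost symmetric.

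Less is known for $d\geq 3$. Swanson proved in \cite{Sw} that there are infinitely many symmetric and infinitely many pseudo-symmetric $d$-multiples. When $S$ is almost symmetric, so are its $d$-multiples of minimal genus, and their type is $t$ or $t+1$ (see \cite[Corollary 2.5]{St2}). The family of all the $d$-multiples of $S$ has been studied by Ojeda and Rosales in \cite{OR1} and \cite{OR2}.

Here we treat all $d$ and all types together. Given a positive integer $F$, write $F/d-f=p/q$ in lowest terms. We prove that $F$ is the Frobenius number of an almost symmetric $d$-multiple of $S$ if and only if
$$
F\notin d\cdot S \quad\text{and}\quad p+qK\subseteq M-M,
$$
where $qK=K+\dots+K$. The types of these multiples are all the integers with the parity of $F$ in an interval. We find the lower end of the interval in all cases, and the upper end when $q\leq 2$ or $p>f-m$. This covers every $F$ if $d=2$, and every $F>d(4f-m)/3$ in general.

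As a consequence we obtain the full list of types. For $d\geq 3$, the types attained infinitely often are exactly
$$
1,\ 2,\ 3,\ \dots,\ 2t+1+(d-2)m.
$$
Further types can occur only if $S$ is almost symmetric and $F=df$, and we list them too. In particular, we find all the even types of almost symmetric doubles.

For the finitely many $F$ with $q\geq3$ and $p\leq f-m$ we give no closed formula for the largest type, and there is an obstruction to finding one. We show that, already for $d=3$, this number encodes the independence number of an arbitrary graph. Hence it cannot be computed in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

\medskip
The paper has four sections. Section 1 fixes the notation and recalls a correspondence between almost symmetric semigroups and certain monoids. In Section 2 we describe all the almost symmetric $d$-multiples (Theorem \ref{structure}) and we extend the criterion of \cite{DS} from duplications to $d$-tuplications (Theorem \ref{tuplication}). Section 3 contains the main result (Theorem \ref{main}) and the list of types (Corollary \ref{types}). In Section 4 we show that the condition $p>f-m$ is sharp (Proposition \ref{sharp}) and we prove the hardness result (Theorem \ref{hard}).

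\section{Preliminaries}

Our general reference is \cite{RG}. For $X,Y\subseteq\Z$ and $j\geq 1$ we write
$$
X+Y=\{x+y:\ x\in X,\ y\in Y\},\qquad X-Y=\{z\in\Z:\ z+Y\subseteq X\},
$$
$jX=X+\dots+X$ ($j$ times) and $j\cdot X=\{jx:\ x\in X\}$.

A {\it numerical semigroup} (n.s.) is a submonoid of $\N$ with finite complement. For a n.s. $S\neq\N$ we set $f(S)=\max(\Z\setminus S)$, $M(S)=S\setminus\{0\}$, $m(S)=\min M(S)$ and $K(S)=\{x\in\Z:\ f(S)-x\notin S\}$, so that $S\subseteq K(S)\subseteq\N$. We drop the argument $S$ when no confusion can arise. The set $M-M$ equals $S-M$, and it is a n.s. containing $S$ and all the integers greater than $f-m$. The {\it type} of $S$ is $t(S)=|(M-M)\setminus S|$.

A {\it relative ideal} of $S$ is a nonempty set $E\subseteq\Z$, bounded below, with $E+S\subseteq E$. It is an {\it ideal} if $E\subseteq S$. We set $f(E)=\max(\Z\setminus E)$ and $0E=S$. By \cite[Satz 4 and Hilfssatz 5]{J}, if $e\in\Z$ and $K'=K+e$, then
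\begin{equation}\label{duality}
K'-E=\{x\in\Z:\ f+e-x\notin E\}\quad\text{and}\quad K'-(K'-E)=E.
\end{equation}

The n.s. $S$ is {\it almost symmetric} if $K\cup\{f\}=M-M$ or, equivalently, if $K+M\subseteq M$ (see \cite[Proposition 4]{BF}). The almost symmetric semigroups of types $1$ and $2$ are the {\it symmetric} and the {\it pseudo-symmetric} ones. In the symmetric case $K=S$.

\medskip
Fix an integer $F\geq 1$. For $X\subseteq \Z$ we set
$$
X^\vee=\{x\in\Z:\ F-x\notin X\},\qquad P(X)=\{x\in X:\ F-x\in X\}=X\setminus X^\vee.
$$
Clearly $X^{\vee\vee}=X$, and $X+Y\subseteq X$ implies $X^\vee+Y\subseteq X^\vee$. The inclusion $X^\vee\subseteq X$ means that, for every $x\in\Z$, at least one of $x$ and $F-x$ lies in $X$.

The following lemma is essentially known (compare \cite[Proposition 4]{BF}, \cite{B} and \cite[Theorem 1.1]{Si}). We prove it in the form that we need.

\begin{lem}\label{dictionary}
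The map $W\mapsto T=W^\vee\cup\{0\}$ is a bijection from the submonoids $W$ of $\N$ with $F\in W$ and $W^\vee\subseteq W$ onto the almost symmetric n.s. with Frobenius number $F$. Moreover $M(T)=W^\vee$, $t(T)=|P(W)|-1\leq F$ and $t(T)\equiv F \pmod 2$.
\end{lem}

\begin{proof}
If $T$ is a n.s. with $f(T)=F$, then $M(T)^\vee=K(T)\cup\{F\}$. If $T$ is almost symmetric, this set is the monoid $W=M(T)-M(T)$, and $W^\vee=M(T)\subseteq W$.

Conversely, let $W$ be as in the statement. Then $W^\vee$ contains neither $0$ nor $F$, it contains every integer greater than $F$, and $W^\vee+W^\vee\subseteq W^\vee+W\subseteq W^\vee$. Hence $T$ is a n.s. with $f(T)=F$ and $M(T)=W^\vee$. Since $K(T)\subseteq M(T)^\vee=W$, we get $K(T)+M(T)\subseteq M(T)$.

Finally, $P(W)=W\setminus M(T)$ has $t(T)+1$ elements. It is contained in $[0,F]$, it is stable under $x\mapsto F-x$, and it contains $F/2$ when $F$ is even. This gives the last two claims.
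\end{proof}

\section{The structure of almost symmetric multiples}

From now on $S\neq\N$ is a n.s., with invariants $f,m,t,M,K$, and $d\geq 2$, $F\geq1$ are integers. We set
$$
b=F-df,\qquad \frac bd=\frac pq\ \text{ with } q\geq 1,\ \gcd(p,q)=1.
$$
Thus $qb=dp$, and $q$ is the order of $F$, and of $b$, in $\Z/d\Z$. We also set
$$
K^+=K\cup\{f\}=\{x\in\Z:\ f-x\notin M\},\qquad Z=\{F-ds:\ s\in M\}.
$$
The class of $F$ modulo $d$ is the disjoint union of $b+d\cdot K^+$ and $Z$.

Let $A$ be the submonoid of $\Z$ generated by $d\cdot S$ and $b+d\cdot K^+$; note that $F\in A$. We say that a submonoid $V$ of $\Z$ is {\it compatible} if $A\subseteq V$ and $V\cap Z=\emptyset$. We say that it is {\it admissible} if, in addition, $V^\vee\subseteq V$.

\begin{lem}\label{basic}
Let $V$ be a compatible monoid. Then:
\begin{description}
\item[(1)] $V\subseteq\N$;
\item[(2)] if $dy\in V$, then $y\in M-M$; if $dy\in P(V)$, then also $y\notin M$;
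\item[(3)] no difference of two elements of $P(V)$ lies in $d\cdot M$.
\end{description}
\end{lem}

\begin{proof}
(1) If $x\in V$ were negative, $F+kdx$ would lie in $V\cap Z$ for large $k$.

(2) If $y+s\notin M$ for some $s\in M$, then $F-d(y+s)\in b+d\cdot K^+$. Adding $dy$ we get $F-ds\in V\cap Z$, a contradiction. If $dy\in P(V)$, then $F-dy\notin Z$, that is $y\notin M$.

(3) If $x,x'\in P(V)$ and $x'-x\in d\cdot M$, then $x+(F-x')\in V\cap Z$.
\end{proof}

\begin{thm}\label{structure}
The map $W\mapsto T=W^\vee\cup\{0\}$ is a bijection from the admissible monoids onto the almost symmetric $d$-multiples of $S$ with Frobenius number $F$, and $t(T)=|P(W)|-1$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}, an admissible monoid is one of the monoids of Lemma \ref{dictionary}. So let $W$ and $T$ correspond to each other as in Lemma \ref{dictionary}. Since $M(T)=W^\vee$, we have $T/d=S$ if and only if
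$$
F-dx\notin W\ \Longleftrightarrow\ x\in M\qquad\text{for every } x\in\Z.
$$
This says that $W\cap Z=\emptyset$ and $b+d\cdot K^+\subseteq W$. When it holds we also have $d\cdot S\subseteq T\subseteq W$, and hence $A\subseteq W$.
\end{proof}

\begin{rem}
Let $d=2$ and let $F$ be odd. The odd part of an admissible monoid is then prescribed. Using Lemma \ref{basic}, one checks that the admissible monoids are the sets $2\cdot U\cup(b+2\cdot K^+)$, where $U$ is a n.s. and $S\cup(b+2K)\subseteq U\subseteq M-M$. The corresponding double is $2\cdot S\cup(b+2\cdot(K-U))$. This is a reformulation of \cite[Theorem 3.7]{St1}, with $U=K-\widetilde E$.
\end{rem}

For the multiples that are built from a single ideal there is a criterion which involves only ideals of $S$. Let $E\subseteq S$ be an ideal and let $c\in S$ be coprime to $d$. The {\it numerical $d$-tuplication}, defined in \cite{DS}, is the $d$-multiple
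$$
S\!\Join^c_d\!E=\bigcup_{i=0}^{d-1}\bigl(ic+d\cdot(iE)\bigr).
$$
Set $e=f((d-1)E)-f$, $K'=K+e$ and $D_i=K'-(d-1-i)E$ for $0\leq i\leq d-1$.

\begin{thm}\label{tuplication}
The n.s. $T=S\!\Join^c_d\!E$ is almost symmetric if and only if
\begin{description}
\item[(a)] $M+D_i\subseteq iE$ for $0\leq i\leq (d-1)/2$, and
\item[(b)] $D_i+D_{d-2-i}\subseteq D_{d-2}$ for $0\leq i\leq (d-2)/2$.
\end{description}
In this case $t(T)=1+\sum_{i=0}^{d-1}|D_i\setminus iE|$. Neither the conditions nor the type depend on $c$.
\end{thm}

\begin{proof}
Since $(i+1)E\subseteq iE$, we have $f(T)=(d-1)c+d(f+e)$. Hence (\ref{duality}) gives $K(T)=\bigcup_{i=0}^{d-1}(ic+d\cdot D_i)$. The monoid $T$ is generated by $d\cdot M$ and $c+d\cdot E$. So it is almost symmetric if and only if the sums of $K(T)$ with these two sets lie in $T$, that is, if and only if
$$
M+D_i\subseteq iE\ \ (i\leq d-1),\qquad E+D_i\subseteq(i+1)E\ \ (i\leq d-2),\qquad c+E+D_{d-1}\subseteq S.
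$$
The third condition follows from the first one, because $c\in M$ gives $c+D_{d-1}\subseteq(d-1)E\subseteq S$.

By (\ref{duality}), $iE=K'-D_{d-1-i}$. So the first condition reads $M+D_i+D_{d-1-i}\subseteq K'$, which is symmetric in $i$ and $d-1-i$; hence it is equivalent to (a). In the same way the second condition reads $D_i+D_{d-2-i}\subseteq K'-E=D_{d-2}$, which is (b). The formula for the type follows from $t(T)=1+|K(T)\setminus T|$.
\end{proof}

For $d=2$ we have $D_0=K-\widetilde E\supseteq S$. Condition (a) says that $K-\widetilde E\subseteq M-M$, i.e. $K-(M-M)\subseteq\widetilde E$, and (b) says that $K-\widetilde E$ is a n.s. Thus we recover the main theorem of \cite{DS}.

\section{Frobenius numbers and types}

We now determine when admissible monoids exist and how large $P(W)$ can be. The two bounds for the type will be expressed through
$$
\nu=|P(A)|,\qquad
\theta=\begin{cases} 2t+1+(d-2)m & \text{if } d\nmid F,\\ t+(d-1)m & \text{if } d\mid F.\end{cases}
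$$
The proof of the main theorem is divided into six lemmas.

\begin{lem}\label{existence}
The monoid $A$ is compatible if and only if
\begin{equation}\label{cond}
F\notin d\cdot S\quad\text{and}\quad p+qK\subseteq M-M.
\end{equation}
In this case $b\geq 0$.
\end{lem}

\begin{proof}
The monoid $A$ is compatible if and only if $F\notin A+d\cdot M$, that is, if and only if there is no expression
\begin{equation}\label{expr}
F=jb+d(k_1+\dots+k_j+s)\qquad (j\geq0,\ k_i\in K^+,\ s\in M).
\end{equation}
If $F\in d\cdot S$, there is one with $j=0$. Suppose that $p+qK\not\subseteq M-M=S-M$. Then $p+k_1+\dots+k_q+s\notin S$ for some $k_i\in K$ and $s\in M$, so $k_{q+1}=f-(p+k_1+\dots+k_q+s)\in K$. Since $qb=dp$, we obtain (\ref{expr}) with $j=q+1$.

Conversely, assume (\ref{cond}). Since $0\in K$, we have $p\geq0$ and $b\geq 0$. Suppose that (\ref{expr}) holds. Then $j\geq1$, and all the $k_i$ lie in $K$, for otherwise the right hand side would exceed $F$. Reducing modulo $d$ we find $j=1+lq$ with $l\geq0$. Therefore
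$$
f-k_j=lp+k_1+\dots+k_{lq}+s\in (M-M)+M\subseteq S,
$$
which contradicts $k_j\in K$.
\end{proof}

\begin{lem}\label{nu}
If $q=1$, then $(\ref{cond})$ holds if and only if $F=df$ and $S$ is almost symmetric; in this case $\nu=t+1$. If $q\geq2$ and $(\ref{cond})$ holds, then $\nu=2$ when $p+qK\subseteq S$, and $\nu\geq q+2$ otherwise.
\end{lem}

\begin{proof}
Let $q=1$. Then (\ref{cond}) says that $f+p\notin S$ and $p+K\subseteq M-M$. This forces $p=0$, and then it means that $S$ is almost symmetric. In this case $M-M=K^+$, $A=d\cdot K^+$ and $P(A)=d\cdot((M-M)\setminus M)$.

Let $q\geq2$, so that $b>0$. If $p+k_1+\dots+k_q\notin S$ for some $k_i\in K$, then $k_0=f-(p+k_1+\dots+k_q)\in K$ and $F=\sum_{i=0}^q(b+dk_i)$. The partial sums give $q+2$ elements of $P(A)$.

On the other hand, if $\nu>2$, then $F$ is a sum of two nonzero elements of $A$. So $F$ has an expression as in (\ref{expr}), now with $k_i\in K$ and $s\in S$. Again $j=1+lq$, and $lp+k_1+\dots+k_{lq}+s=f-k_j\notin S$. Hence $p+qK\not\subseteq S$.
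\end{proof}

The next lemma adapts the classical way of enlarging a n.s. to an irreducible one with the same Frobenius number (compare \cite{FGH} and \cite{RG}).

\begin{lem}\label{extension}
Every compatible monoid $V$ is contained in an admissible one.
\end{lem}

\begin{proof}
Let $I=V+d\cdot M\subseteq V$. The elements of $I$ are positive and $F\notin I$, so $I^\vee$ contains $0$ and every $x\geq F$. From $I+V\subseteq I$ we get $I^\vee+V\subseteq I^\vee$, and in particular $V\subseteq I^\vee$. Hence
$$
W=V\cup\{x\in I^\vee:\ 2x\geq F\}
$$
is a monoid contained in $I^\vee$. It does not meet $Z$, because $d\cdot M\subseteq I$. Finally, if $2x\geq F$ and $x\notin W$, then $F-x\in I\subseteq W$. Thus $W^\vee\subseteq W$.
\end{proof}

Steps that change the type by two are used in \cite{RGS3} and \cite{BOR} to list the almost symmetric semigroups with a given Frobenius number. We need one that preserves the quotient.

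\begin{lem}\label{descent}
Let $W$ be admissible and assume that $P(W)\not\subseteq A\cup\{F/2\}$. Then there is an admissible monoid $W'$ with $|P(W')|=|P(W)|-2$.
\end{lem}

\begin{proof}
Let $x$ be the smallest element of $P(W)\setminus(A\cup\{F/2\})$; then $0<x<F$. We claim that $x$ is not a sum of two nonzero elements $y,z$ of $W$.

Suppose that $x=y+z$. Then $y$ and $z$ lie in $P(W)$, since $F-y=(F-x)+z$ and $F-z=(F-x)+y$. By minimality they lie in $A\cup\{F/2\}$. They are not both in $A$, so we may assume that $y=F/2\notin A$. Now $F-x$ and $z$ are elements of $P(W)$ smaller than $F/2<x$, so both lie in $A$. But their sum is $y$, a contradiction.

Hence $W'=W\setminus\{x\}$ is a compatible monoid. It is admissible, because $F-x\in W'$, and $P(W')=P(W)\setminus\{x,F-x\}$.
\end{proof}

\begin{lem}\label{bound}
Let $V$ be compatible. Then $P(V)$ has at most $t+1$ elements in each of the classes of $0$ and of $F$ modulo $d$, and at most $m$ elements in any other class. In particular $|P(V)|\leq\theta+1$.
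\end{lem}

\begin{proof}
For the class of $0$ apply Lemma \ref{basic}(2), noting that $|(M-M)\setminus M|=t+1$. The map $x\mapsto F-x$ transfers the bound to the class of $F$. By Lemma \ref{basic}(3), the elements of $P(V)$ are distinct modulo $dm$, which gives the bound for the other classes.
\end{proof}

To reach this bound we fill each of the other classes with a half-line. In the proof of \cite[Theorem 2.1]{St2} all such half-lines start at the same point. Here the starting point depends on the class, and this is what gives the sharp range for $p$.

\begin{lem}\label{construction}
Assume that $(\ref{cond})$ holds, that $F>dm$, and that $q\leq2$ or $p>f-m$. Then there is a compatible monoid $V$ with $|P(V)|\geq\theta$.
\end{lem}

\begin{proof}
Let $\Gamma=\max Z=F-dm=b+d(f-m)>0$. All congruences in this proof are modulo $d$. For $x\not\equiv0$ set
$$
\lambda(x)=\begin{cases} j/(q+1) & \text{if } x\equiv jF \text{ with } 1\leq j\leq q-1,\\
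1/2 & \text{if $x$ is not congruent to a multiple of $F$}.\end{cases}
$$
Let $X$ be the set of the integers $x\not\equiv 0,F$ such that either $x>\lambda(x)\Gamma$, or $x=\lambda(x)\Gamma$ and $\lambda(x)>1/2$. Let $V$ be generated by $d\cdot(M-M)$, $b+d\cdot K^+$ and $X$. These generators are non-negative and $A\subseteq V$. Suppose that a sum of generators lies in $Z$. There are three cases.

\smallskip\noindent
{\bf (i)} No summand is in $X$. Then $F\in A+d\cdot(M-M)+d\cdot M=A+d\cdot M$, against Lemma \ref{existence}.

\noindent
{\bf (ii)} Some summand is not congruent to a multiple of $F$. Since the sum is congruent to $F$, there are at least two such summands. Each exceeds $\Gamma/2$, so the sum exceeds $\Gamma$, a contradiction.

\noindent
{\bf (iii)} All the summands are congruent to multiples of $F$, and one is in $X$. Then $q\geq3$, so $p>f-m$ and $(q+1)b=b+dp>\Gamma$. Thus every $x\in b+d\cdot K^+$ satisfies $x>\lambda(x)\Gamma$. Let $x_1,\dots,x_n$ be the summands not divisible by $d$, with $x_i\equiv j_iF$ and $1\leq j_i\leq q-1$. The integer $\sum j_i$ is at least $2$ and is congruent to $1$ modulo $q$. Hence it is at least $q+1$, and $n\geq2$. It follows that
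$$
\sum x_i\ \geq\ \Gamma\sum\lambda(x_i)\ \geq\ \Gamma .
$$
Equality throughout would require $\lambda(x_i)>1/2$ for all $i$ and $\sum\lambda(x_i)=1$, which is impossible for $n\geq2$. So again the sum exceeds $\Gamma$.

\smallskip
Hence $V$ is compatible, and it remains to count. If $y\in(M-M)\setminus M$, then $dy\in V$ and $F-dy\in b+d\cdot K^+$. So $P(V)$ has $t+1$ elements in the class of $0$, and as many in the class of $F$.

Let $C$ be any other class, and let $\lambda$ be the value of $\lambda(x)$ on $C$. If $x\in C$, then $F-x\not\equiv0,F$ and $\lambda(F-x)=1-\lambda$. Therefore $x$ and $F-x$ are both in $X$ exactly when $x$ lies in an interval with ends $\lambda\Gamma$ and $\lambda\Gamma+dm$. This interval is half-open if $\lambda\neq1/2$ and open if $\lambda=1/2$. It contains $m$ elements of $C$, unless $\lambda=1/2$ and $\Gamma/2\in C$, in which case it contains $m-1$. The exception occurs for at most one class, so $|P(V)|\geq(\theta+1)-1$.
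\end{proof}

\begin{thm}\label{main}
Let $S\neq\N$ be a n.s., let $d\geq2$ and $F\geq1$, and write $F/d-f=p/q$ in lowest terms.
\begin{description}
\item[(1)] $S$ has an almost symmetric $d$-multiple with Frobenius number $F$ if and only if $F\notin d\cdot S$ and $p+qK\subseteq M-M$.
\end{description}
Assume that this is the case, and let $\tau$ be the largest type of such a multiple.
\begin{description}
\item[(2)] The types of these multiples are exactly the integers $r\equiv F\pmod 2$ with $\nu-1\leq r\leq\tau$.
\item[(3)] We have $\tau\leq\min\{F,\theta\}$. If $q\leq2$ or $p>f-m$, then $\tau$ is the largest integer with the parity of $F$ that does not exceed $\min\{F,\theta\}$.
\end{description}
\end{thm}

\begin{proof}
By Theorem \ref{structure} we can work with admissible monoids.

(1) By Lemma \ref{extension}, an admissible monoid exists if and only if $A$ is compatible. Now apply Lemma \ref{existence}.

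(2) Every type has the parity of $F$, by Lemma \ref{dictionary}. It is at least $\nu-1$, because $P(A)\subseteq P(W)$ for every admissible $W$. Start from a multiple of type $\tau$ and apply Lemma \ref{descent} as long as possible. We obtain the types $\tau,\tau-2,\dots$, and we stop at a monoid $W$ with $P(W)\subseteq A\cup\{F/2\}$. Since $P(W)$ is stable under $x\mapsto F-x$, it is contained in $P(A)\cup\{F/2\}$. So the last type is $\nu-1$ or $\nu$.

(3) The inequality follows from Lemmas \ref{dictionary} and \ref{bound}. Assume that $q\leq2$ or $p>f-m$, and note that $F\neq dm$ by (1). If $F>dm$, Lemmas \ref{construction} and \ref{extension} give $\tau\geq\theta-1$, and we conclude by parity. If $F<dm$, then $df\leq F<dm$, so $f=m-1$ and $S=\{0,m,\rightarrow\}$. In this case $\{0,F+1,\rightarrow\}$ is an almost symmetric $d$-multiple of $S$ of type $F$.
\end{proof}

If $q\geq3$ and $p\leq f-m$, then $b=dp/q\leq d(f-m)/3$. So the theorem gives all the pairs formed by Frobenius number and type when $d=2$, and all those with $F>d(4f-m)/3$ for any $d$.

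The first corollary finds all the Frobenius numbers not divisible by $d$ for which the multiples considered by Swanson exist. For $d=2$ it is contained in \cite[Corollary 3.10]{St1}.

\begin{cor}\label{irreducible}
Assume that $d\nmid F$. Then $S$ has a symmetric or pseudo-symmetric $d$-multiple with Frobenius number $F$ if and only if $p+qK\subseteq S$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, such a multiple exists if and only if (\ref{cond}) holds and $\nu\leq3$. Since $q\geq2$, Lemma \ref{nu} gives the claim.
\end{proof}

\begin{cor}\label{types}
Let $S\neq\N$ be a n.s., let $d\geq2$, and let $r$ be a positive integer.
\begin{description}
\item[(1)] $S$ has infinitely many almost symmetric $d$-multiples of type $r$ if and only if $r\leq 2t+1+(d-2)m$ and, in case $d=2$, $r$ is odd.
\item[(2)] If $r$ is not as in $(1)$, then $S$ has an almost symmetric $d$-multiple of type $r$ if and only if $S$ is almost symmetric, $r\equiv df\pmod2$ and
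$$
t\leq r\leq\min\{df,\ t+(d-1)m\}.
$$
\end{description}
In particular, the even types of the almost symmetric doubles of an almost symmetric n.s. $S\neq\N$ are all the even integers between $t$ and $\min\{2f,t+m\}$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the type of an almost symmetric $d$-multiple with $d\nmid F$ satisfies the conditions in (1). If $d\nmid F$ and $F>3df/2$, then $p\geq 2b/d>f$, so $p+qK\subseteq S$ and $\nu=2$. Thus every $r\equiv F\pmod 2$ with $1\leq r\leq\min\{F,\theta\}$ occurs. There are infinitely many such $F$ that are odd and, when $d\geq3$, infinitely many that are even.

If $d\mid F$, Lemma \ref{nu} shows that $S$ must be almost symmetric and $F=df$; there are only finitely many such multiples. In this case $q=1$ and $\nu-1=t$, so Theorem \ref{main} shows that their types are the integers described in (2).
\end{proof}

\section{The largest type for small Frobenius numbers}

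It remains to discuss $\tau$ when $q\geq3$ and $p\leq f-m$. By Lemma \ref{extension}, $\tau+1$ is always the maximum of $|P(V)|$ over the compatible monoids $V$. We first show that the hypothesis $p>f-m$ in Theorem \ref{main} cannot be relaxed in general, for any $q\geq3$.

\begin{prop}\label{sharp}
Assume that $m+1\in S$ and $q\geq3$. If $S$ has an almost symmetric $d$-multiple with Frobenius number $F$ and type $\theta$, then $p>f-m$.
\end{prop}

\begin{proof}
Let $W$ be the corresponding admissible monoid, and let $C$ be a class modulo $d$ different from those of $0$ and $F$. By Lemma \ref{bound}, $C\cap P(W)$ has $m$ elements, and they are distinct modulo $dm$.

For $x\in C\cap P(W)$, let $x'$ be the element of this set congruent to $x+d$ modulo $dm$, and write $x'-x=d(1+km)$. Since $m,m+1\in M$, Lemma \ref{basic}(3) gives $k\leq0$. The map $x\mapsto x'$ is a cycle of length $m$, so the integers $k$ add up to $-1$, and all but one are zero. Hence
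$$
C\cap P(W)=\{a,a+d,\dots,a+(m-1)d\}
$$
for some $a$. As $dm\in W$, we get $a+d\cdot\N\subseteq W$.

Let $a$ and $a'$ be the integers obtained in this way for the classes of $2F$ and $(q-1)F$. These classes are exchanged by $x\mapsto F-x$, so $a+a'=\Gamma+d$, where $\Gamma=F-dm\in Z$. We have $2b\in W$. If $2b<a$, then $\Gamma-2b\in a'+d\cdot\N\subseteq W$, and so $\Gamma\in W$, which is impossible. Thus $a\leq2b$, and in the same way $a'\leq(q-1)b$. Therefore
$$
b+d(f-m)+d=a+a'\leq(q+1)b=b+dp,
$$
that is $p>f-m$.
\end{proof}

In the following case $\tau$ is given by an antichain problem. Let $S$ be symmetric, set $B=M-M=S\cup\{f\}=K^+$, let $b\in S$, and set $w=f+b$. We call a set $Q\subseteq B$ {\it balanced} if it is stable under $x\mapsto w-x$ and
$$
x+y+s\neq w\qquad\text{for all } x,y\in Q \text{ and } s\in M.
$$
For a stable set, the last condition means that no two of its elements differ by an element of $M$.

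\begin{prop}\label{antichain}
Let $S\neq\N$ be symmetric, let $b\in S$ with $3\nmid b$, and let $d=3$ and $F=3f+b$. Then $(\ref{cond})$ holds, $\nu=2$ and
$$
\tau=3+\max\{|Q|:\ Q \text{ is balanced}\}.
$$
\end{prop}

\begin{proof}
We have $p=b$, $q=3$ and $K=S$, so (\ref{cond}) holds and $\nu=2$.

Let $W$ be admissible and let $Q=\{x:\ 3x-b\in P(W)\}$. Since $b\in W$, Lemma \ref{basic}(2) gives $Q\subseteq B$. Since $F-(3x-b)=3(w-x)-b$, the set $Q$ is stable under $x\mapsto w-x$. By Lemma \ref{basic}(3) it is balanced, and by Lemma \ref{bound} we have $|P(W)|\leq4+|Q|$.

Conversely, let $Q$ be balanced. For $x,y\in Q$ we have $f-(x+y-b)\notin M$, so $x+y-b\in B$. Hence $C=B+(Q\cup\{b\})$ satisfies $C\subseteq B$ and $C+C\subseteq b+B$. It follows that
$$
V=3\cdot B\ \cup\ (b+3\cdot B)\ \cup\ (-b+3\cdot C)
$$
is a monoid. It contains $A$ and meets the class of $F$ exactly in $b+3\cdot K^+$, so it is compatible. Finally, $P(V)$ contains $0,3f,b,F$ and $-b+3\cdot Q$, so $\tau+1\geq4+|Q|$.
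\end{proof}

\begin{ex}
Let $S=\{0,4,5,8,9,10,12,\rightarrow\}$, which is symmetric with $f=11$ and $m=4$, and let $d=3$. Condition (\ref{cond}) holds for $F=33$, and for $F=33+b$ with $b\in S\cup\{11\}$ and $3\nmid b$. The types are as follows:
$$
\begin{array}{l|l}
F & \text{types}\\ \hline
33 & 1,3,5,7,9\\
37 & 1,3,5\\
44 & 4,6\\
\text{odd},\ F\geq41,\ 3\nmid F & 1,3,5,7\\
\text{even},\ F\geq 38,\ F\neq 42,44,\ F\neq 40,\ 3\nmid F & 2,4,6
\end{array}
$$
Only $F=37$ and $F=38$ are outside the range of Theorem \ref{main}(3). For them, largest balanced sets are $\{4,11\}$ and $\{5,8,11\}$. For $F=44$ we have $P(A)=\{0,11,22,33,44\}$, so $\nu=5$. The type $8$ never occurs, while the type $9$ is attained by $\{0,12,15,23,24,\dots,32,34,\rightarrow\}$.
\end{ex}

We conclude by showing that balanced sets are as complicated as independent sets of graphs. We denote by $\alpha(G)$ the independence number of a simple graph $G$. Deciding whether $\alpha(G)\geq k$ is NP-complete (see \cite{Ka}).

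\begin{thm}\label{hard}
From a simple graph $G$ with $n$ vertices and $\ell$ edges one can construct, in polynomial time, a symmetric n.s. $S$ with $f=O(n^3)$ such that, for $d=3$ and $F=3f+m$, we have $\nu=2$ and
$$
\tau=m+3-2\bigl(n+\ell-\alpha(G)\bigr).
$$
Hence it is NP-hard to decide whether a symmetric n.s., given by the list of its gaps, has an almost symmetric $3$-multiple with prescribed Frobenius number and type.
\end{thm}

\begin{proof}
We first encode $G$ in a set of integers. Let $1,\dots,n$ be the vertices, and set $\delta=2n^3+n$, $L=13\delta$, $R=5L$ and $a_i=L+2ni^2+i$. The sum $a_i+a_j$ determines $i+j$, by reduction modulo $2n$, and then $i^2+j^2$; so it determines the unordered pair $i,j$. Let $Y$ consist of the integers
$$
a_i\ \ (1\leq i\leq n),\qquad -(a_i+a_j)\quad\text{and}\quad 2(a_i+a_j)\ \ (ij\text{ an edge}),
$$
which we call of the first, second and third kind. They are within $4\delta$ of $L$, $-2L$ and $4L$, respectively. Thus $|Y|=n+2\ell$, and $|y|<R$ for all $y\in Y$.

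Since $L>12\delta$, a triple of elements of $Y$ with sum zero (repetitions allowed) is of one of two forms. Either it is $a_i,a_j,-(a_i+a_j)$ for an edge $ij$, or it has two elements of the second kind and one of the third. Call $J\subseteq Y$ {\it free} if $-(y+y')\notin Y$ for all $y,y'\in J$, possibly equal. A free set has no element $y$ of the second kind, because $-2y\in Y$. Therefore $J$ is free if and only if it has no element of the second kind and $\{i:\ a_i\in J\}$ is independent. The largest size of a free set is then $\alpha(G)+\ell$.

\smallskip
Next we construct $S$. Let $m=6R+4$, $N=2m+2R+1$ and $w=3N$. Thus $m$ is even, $3\nmid m$ and $w$ is odd. The integers
$$
0,\qquad N+y\ \ (y\in Y),\qquad 2N-y\ \ (y\in Y),\qquad w
$$
are distinct modulo $m$, since their residues lie in $\{0\}$, $[R+2,3R]$, $[3R+3,5R+1]$ and $\{6R+3\}$, respectively. There are exactly $m$ integers $x$ with $|2x-w|<m$, and they are consecutive. We use those in the missing classes to complete the list to a full system of residues $\Omega$ modulo $m$. The set $\Omega$ is stable under $x\mapsto w-x$, and $w$ is its maximum. We call {\it low} the elements of $N+Y$. We claim:

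\smallskip\noindent
$(*)$ if $x,y,z\in\Omega\setminus\{0\}$ and $x+y+z\equiv w\pmod m$, then $x+y+z\geq w$, with equality if and only if $x,y,z$ are all low.

\smallskip
If they are all low, then $|x+y+z-w|<3R<m$, and equality holds. Otherwise one of them exceeds $(3N-m)/2$ and the other two exceed $N-R$. So the sum exceeds $w+(N-m-4R)/2>w$. This proves $(*)$.

Set $S=\Omega+m\cdot\N$. Let $x,y\in\Omega\setminus\{0\}$ and let $u\in\Omega$ be congruent to $x+y$. If $u=w$, then $y=w-x$. If $u\neq w$, then $(*)$ with $z=w-u$ gives $x+y\geq u$. In both cases $x+y\in S$, so $S$ is a n.s. Its multiplicity is $m$, because $N-R>m$, and $f=w-m=O(n^3)$. It is symmetric, because $\Omega$ is stable under $x\mapsto w-x$.

\smallskip
Now we apply Proposition \ref{antichain} with $b=m$, so that $f+b=w$. If $x$ and $w-x$ both lie in $S$, then $x\in\Omega$, for otherwise $f=(x-m)+(w-x)\in S$. Hence every balanced set is contained in $\Omega\cup\{m,f\}$. It cannot contain $0$, since $0+0+w=w$, and so it cannot contain $w$. Thus it is contained in
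$$
\Lambda=(\Omega\setminus\{0,w\})\cup\{m,f\},
$$
which has $m$ elements.

Suppose that $x+y+s=w$, with $x,y\in\Lambda$ and $s\in M$. If $x=m$, then $f=y+s\in B+M\subseteq S$, which is false. If $x=f$, then $y+s=m$, which is false because $y>0$ and $s\geq m$. So $x\in\Omega$, and likewise $y\in\Omega$. Since $s$ and $w-s=x+y$ lie in $S$, also $s\in\Omega$. By $(*)$, the elements $x,y,s$ are all low.

Therefore a subset $Q$ of $\Lambda$, stable under $x\mapsto w-x$, is balanced if and only if $\{y\in Y:\ N+y\in Q\}$ is free. The largest size of a balanced set is then
$$
m-2|Y|+2(\alpha(G)+\ell)=m-2\bigl(n+\ell-\alpha(G)\bigr),
$$
which gives the formula for $\tau$.

Finally, let $1\leq k\leq n$. The integer $r=m+3-2(n+\ell-k)$ is positive and odd, and $F$ is odd. By Theorem \ref{main}(2), there is an almost symmetric $3$-multiple of $S$ with Frobenius number $F$ and type $r$ if and only if $\alpha(G)\geq k$.
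\end{proof}

\begin{thebibliography}{99}

\bibitem{B} V. Barucci, {\it On propinquity of numerical semigroups and one-dimensional local Cohen Macaulay rings}, in Commutative Algebra and its Applications, de Gruyter, 2009, 49--60.

\bibitem{BF} V. Barucci, R. Fr\"oberg, {\it One-dimensional almost Gorenstein rings}, J. Algebra {\bf 188} (1997), 418--442.

\bibitem{BOR} M. B. Branco, I. Ojeda, J. C. Rosales, {\it Almost symmetric numerical semigroups with given Frobenius number and type}, arXiv:1806.11097.

\bibitem{DS} M. D'Anna, F. Strazzanti, {\it The numerical duplication of a numerical semigroup}, Semigroup Forum {\bf 87} (2013), 149--160; arXiv:1211.3693.

\bibitem{FGH} R. Fr\"oberg, C. Gottlieb, R. H\"aggkvist, {\it On numerical semigroups}, Semigroup Forum {\bf 35} (1987), 63--83.

\bibitem{J} J. J\"ager, {\it L\"angenberechnung und kanonische Ideale in eindimensionalen Ringen}, Arch. Math. {\bf 29} (1977), 504--512.

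\bibitem{Ka} R. M. Karp, {\it Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem{OR1} I. Ojeda, J. C. Rosales, {\it The multiples of a numerical semigroup}, arXiv:2402.04413.

\bibitem{OR2} I. Ojeda, J. C. Rosales, {\it On numerical semigroups with fixed quotient}, arXiv:2605.14775.

\bibitem{R} J. C. Rosales, {\it One half of a pseudo-symmetric numerical semigroup}, Bull. Lond. Math. Soc. {\bf 40} (2008), 347--352.

\bibitem{RGS} J. C. Rosales, P. A. Garc\'ia-S\'anchez, {\it Every numerical semigroup is one half of infinitely many symmetric numerical semigroups}, Comm. Algebra {\bf 36} (2008), 2910--2916.

\bibitem{RG} J. C. Rosales, P. A. Garc\'ia-S\'anchez, {\it Numerical Semigroups}, Developments in Mathematics {\bf 20}, Springer, 2009.

\bibitem{RGS3} J. C. Rosales, P. A. Garc\'ia-S\'anchez, {\it Constructing almost symmetric numerical semigroups from irreducible numerical semigroups}, Comm. Algebra {\bf 42} (2014), 1362--1367.

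\bibitem{RGSGU} J. C. Rosales, P. A. Garc\'ia-S\'anchez, J. I. Garc\'ia-Garc\'ia, J. M. Urbano-Blanco, {\it Proportionally modular Diophantine inequalities}, J. Number Theory {\bf 103} (2003), 281--294.

\bibitem{Si} D. Singhal, {\it Numerical semigroups of small and large type}, arXiv:2008.08110.

\bibitem{St1} F. Strazzanti, {\it One half of almost symmetric numerical semigroups}, Semigroup Forum {\bf 91} (2015), 463--475; arXiv:1404.4959.

\bibitem{St2} F. Strazzanti, {\it Minimal genus of a multiple and Frobenius number of a quotient of a numerical semigroup}, Internat. J. Algebra Comput. {\bf 25} (2015), 1043--1053.

\bibitem{Sw} I. Swanson, {\it Every numerical semigroup is one over $d$ of infinitely many symmetric numerical semigroups}, in Commutative Algebra and its Applications, de Gruyter, 2009, 383--386.

\end{thebibliography}

\end{document}
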